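\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\ue{{\underline e}}\def\oe{{\overline e}}
\def\T{\mathcal T}\def\Td{\mathcal T^{\to}}
\def\F{\mathcal F}\def\LL{\mathcal L}\def\A{\mathcal A}\def\HH{\mathcal H}
\def\M{\mathcal M}\def\N{\mathcal N}\def\g{\mathfrak g}
\def\bZ{\mathbf Z}\def\tr{\operatorname{tr}}

\title{Markov chains in a Dirichlet environment:\\
the minimal differential system and its Galois group\\[2mm]
\large Chaînes de Markov en environnement de Dirichlet :\\
le système différentiel minimal et son groupe de Galois}
\author{Claude}
\date{Autonomous unpublished manuscript}

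\begin{document}
\maketitle

\begin{abstract}
Sabot showed that the Laplace transform of the occupation density of a Markov chain in Dirichlet environment solves a differential system indexed by spanning trees. We reduce this system, and we prove that the reduced one is irreducible, hence minimal, for all weights off a locally finite union of hyperplanes. We give closed formulas for its rank in two large classes of models. For every graph and almost all weights, we show that its differential Galois group is a general linear group, or a tensor product of such groups if the graph splits. This determines all the relations, linear or not, between the derivatives of the Laplace transform.

\medskip\noindent{\bf Résumé.}
Nous déterminons le système différentiel minimal vérifié par la transformée de Laplace de la densité d'occupation en environnement de Dirichlet, pour des poids non résonants, et son groupe de Galois pour des poids génériques.
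\end{abstract}

\selectlanguage{french}
\section*{Version française abrégée}
Soit $F$ la transformée de Laplace des nombres moyens de traversées des arêtes. D'après \cite{S06}, elle s'obtient à partir d'un système différentiel ayant une inconnue par arbre couvrant d'un graphe biparti $\hat G$. Nous le remplaçons par un système dont le rang $r$ est celui d'une forme quadratique explicite (théorème~\ref{red}). Hors résonance entière, ce système est irréductible et les dérivées de $F$ engendrent un espace de dimension exactement $r$ (théorème~\ref{irr}). Le théorème~\ref{rank} calcule $r$, notamment lorsque la mesure initiale charge tous les sommets. Enfin, pour des poids génériques, le groupe de Galois est $GL_r$ si le graphe est indécomposable (théorème~\ref{gal}). Toute équation différentielle algébrique vérifiée par $F$ résulte alors du système linéaire.

\selectlanguage{english}
\section{Introduction}
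In \cite{S06}, Sabot wrote the Laplace transform $F$ of the occupation density of a Markov chain in Dirichlet environment as a sum of hypergeometric integrals. He showed that these integrals belong to a flat section of an explicit connection, with one coordinate for each spanning tree of an auxiliary graph, and he pointed to the algebraic properties of this connection as a source of information on the chain. The underlying change of variables later led to the time reversal property (cf.\ \cite{S11}, and \cite{ST} for a survey). We know of no later work on the connection itself.

The purpose of this text is to find \emph{all} the differential equations satisfied by $F$. Sabot's system is not minimal. We replace it by a system of explicit rank $r$, valid for all positive weights (Theorem~\ref{red}), and prove that no smaller one exists away from integer resonances (Theorem~\ref{irr}). We compute $r$ in Theorem~\ref{rank}. Our main result, Theorem~\ref{gal}, gives the differential Galois group for every graph and generic weights. In the indecomposable case it is $GL_r$, so that $F$ satisfies no algebraic differential equation beyond the consequences of the linear system. What we do not obtain is stated at the end of Section~4.

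The reduction uses the contravariant form of Schechtman and Varchenko \cite{SV}. The closest earlier result is due to Khoroshkin and Varchenko \cite{KV}, who related the image of this form to the minimal extension of a $D$-module and described Fourier transforms for central arrangements. Theorem~\ref{irr} rests on the same mechanism. The link between critical points and eigenvectors is taken from \cite{V}. The idea of bounding a Tannakian group from below through the monodromy of critical points appears in the work of Krämer on abelian varieties \cite{Kr}; see also \cite{Ka}. A difficulty specific to the Dirichlet model is that the exponents sum to zero at each vertex, so that they are never generic for the arrangement.

We now fix the model. Let $G=(V,E)$ be a finite directed graph, with loops and multiple edges allowed. An edge $e$ goes from $\ue$ to $\oe$. We write $V=U\sqcup\{\delta\}$, where no edge leaves $\delta$. For $x\in U$, let $E_x$ be the set of edges leaving $x$, and $d_x=|E_x|$. Let $\gamma$ be a nonnegative initial measure on $U$; the case of \cite{S06} is $\gamma=\delta_{x_0}$. We assume that each $x\in U$ lies on a directed walk from the support of $\gamma$ to $\delta$, and that $n=|E|-|U|\ge1$.

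Given weights $\alpha_e>0$, put $\beta_x=\sum_{E_x}\alpha_e$ and $C_\alpha=\prod\Gamma(\beta_x)/\prod\Gamma(\alpha_e)$. The vectors $(p_e)_{e\in E_x}$ are independent and Dirichlet distributed, with joint law $C_\alpha\prod p_e^{\alpha_e-1}dp$. If $P$ is the transition matrix on $U$, the occupation density is
$$z_x=\big(\gamma(I-P)^{-1}\big)(x),\qquad z_e=z_\ue\,p_e .$$
We call $\alpha$ \emph{generic} if the $\alpha_e$ are algebraically independent over the field $\Q(\gamma)$ generated by the values of $\gamma$. Lebesgue-almost every $\alpha$ is generic.

\section{The arrangement, and the law of the occupation density}
As in \cite{S06}, we split each $x\in U$ into two vertices $x_-,x_+$. In the resulting graph $\hat G$, an edge $e\in E$ goes from $\ue_+$ to $\oe_-$ (with $\delta_-=\delta$), and a new edge, also denoted by $x$, goes from $x_-$ to $x_+$. Thus $\hat E=E\sqcup U$. The \emph{star} of $x$ is $B_x=E_x\cup\{x\}$, and $B_A=\bigcup_{x\in A}B_x$. We set
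$$a_e=\alpha_e\ \ (e\in E),\qquad a_x=-\beta_x,\qquad a_Z=\sum_{e\in Z}a_e\ \ (Z\subset\hat E),\qquad \Phi=\prod_{e\in\hat E}z_e^{a_e}.$$
Let $\HH\subset\C^{\hat E}$ be the affine space of flows with divergence $\gamma(x)$ at $x_-$ and $0$ at $x_+$. Its direction is the $n$-dimensional space $W$ of circulations. Let $X=\{z\in\HH:\ z_e\ne0\ \forall e\}$, and let $\Delta\subset X$ be the set of positive flows. On $X$ we put $p_e=z_e/z_\ue$.

A \emph{flat} is the zero set $Z\subset\hat E$ of a point of $\HH$. Its rank is that of the family $(dz_e)_{e\in Z}$. It is \emph{dense} if it is nonempty and this family is not the direct sum of two nonempty subfamilies. We put $\eta_Z=\sum_{e\in Z}a_e\,dz_e/z_e$. A \emph{flag} $\bZ$ is a chain $Z_1\subset\dots\subset Z_n$ of flats of ranks $1,\dots,n$.

Let $\T$ be the set of spanning trees of $\hat G$, and $\Td$ the subset of those directed towards $\delta$. For $T\in\T$, the $z_e$, $e\notin T$, are coordinates on $\HH$. Their origin $\sigma_T$ is a vertex of the arrangement, and the Lebesgue measure $dz$ that they define does not depend on $T$. We put
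$$u_T(z)=\prod_{e\notin T}z_e^{-1},\qquad u(z)=(u_T(z))_{T\in\T},$$
and $p_T=\prod_{e\in T\cap E}p_e$ for $T\in\Td$. The next statement is Theorem 2.1 of \cite{S06}, for a general $\gamma$.

\begin{proposition}\label{law}
The map $p\mapsto z$ is a bijection from the positive environments onto $\Delta$. For $T\in\Td$, it sends the Dirichlet law weighted by $p_T/\det(I-P)$ to $C_\alpha\Phi u_T\,dz$. The law of $z$ is $C_\alpha\Phi\sum_{\Td}u_T\,dz$.
\end{proposition}
\begin{proof}
The inverse is $p_e=z_e/z_\ue$. Let $\gamma=(z_x)(I-P)$ vary. Then
$$dz\,d\gamma=\prod_{e\in E}dz_e=\prod_x z_x^{d_x-1}dz_x\;dp=\det(I-P)^{-1}\prod_x z_x^{d_x-1}\,d\gamma\,dp ,$$
which gives the second claim. The third follows from $\det(I-P)=\sum_{\Td}p_T$.
\end{proof}

The functions $u_T$ span a space $\A$, whose dual is $\F=\operatorname{span}\{u(z):z\in X\}\subset\C^\T$. We use two classical facts.
\begin{itemize}
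\item $\dim\F$ is the top Betti number of $X$ \cite{OT}. It is also the number of real chambers on which a generic real linear form is bounded below \cite{GZ}.
\item $\F$ is spanned by the vectors $y^\bZ$ of iterated residues of the $u_Tdz$ along flags \cite{SV}. Here $y^\bZ_T=\pm1$ if $T^c$ has one element in each $Z_i\setminus Z_{i-1}$, and $y^\bZ_T=0$ otherwise.
\end{itemize}
The contravariant form, the reduced space and its dimension are
$$S(y,y')=\sum_{T\in\T}y_Ty'_T\prod_{e\notin T}a_e,\qquad \LL=\F/\ker(S|_\F),\qquad r=\dim\LL .$$
Thus $r$ is the rank of the explicit matrix $\big(S(y^\bZ,y^{\bZ'})\big)$. Expanding the wedge product gives
\begin{equation}\label{flag}
S(u(z),y^\bZ)\,dz=\pm\,\eta_{Z_1}\wedge\dots\wedge\eta_{Z_n},
\end{equation}
and these functions span $\LL^*\subset\A$. For a vertex $\sigma$ of $\overline\Delta$, let $\varphi_\sigma$ be the sum of the $u_T$ over the $T\in\Td$ with $\sigma_T=\sigma$.

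\begin{proposition}\label{polar}
Let $\alpha>0$.

i) $a_Z>0$ for the zero set $Z$ of any boundary point of $\Delta$.

ii) On $\Delta$, $u_T\le\sum_{T'\in\Td}u_{T'}$ for all $T\in\T$.

iii) $\varphi_\sigma\in\LL^*$ for every vertex $\sigma$ of $\overline\Delta$.
\end{proposition}
\begin{proof}
i) If $z_x=0$ then $B_x\subset Z$, and $a_{B_x}=0$. So $a_Z$ is the sum of the $\alpha_e$ with $z_e=0<z_\ue$. There is such an edge, since otherwise positivity would propagate from the support of $\gamma$ to all edges.

ii) We compute volumes in the polar polytope, as is done for canonical forms in \cite{ABL}. Fix $z\in\Delta$, and let $\Pi\subset W^*$ be the convex hull of $0$ and the $dz_e/z_e$. It contains, for each $T$, the simplex spanned by $0$ and the $dz_e/z_e$, $e\notin T$, of volume $u_T/n!$. It suffices to show that the simplices of the directed trees tile $\Pi$.

A point of $\Pi$ is $\sum\ell_edz_e$, with lengths $\ell_e\ge0$ and $\sum\ell_ez_e\le1$. Let $h$ be the directed distance to $\delta$. The lengths $\ell_e+h(\text{head})-h(\text{tail})$ are nonnegative, define the same form on $W$, and vanish on a shortest-path tree. They lower $\sum\ell_ez_e$ by $\sum\gamma(x)h(x_-)\ge0$. So the simplices cover $\Pi$. An interior point of the simplex of $T$ has $T$ as its only shortest-path tree, so the interiors are disjoint.

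iii) The simplices with $\sigma_T=\sigma$ tile the part of $\Pi$ lying in the normal cone at $\sigma$. This is the pyramid with apex $0$ over the convex hull of the $dz_e/z_e$ with $\sigma_e=0$. Suppose for a moment that all the $a_e$, $e\in\hat E$, are positive. The faces of the base correspond to the faces of $\overline\Delta$ containing $\sigma$, and $\eta_Z/a_Z$ is interior to the face with zero set $Z$. Barycentric subdivision gives
$$\varphi_\sigma\,dz=\sum_\bZ\pm\frac{\eta_{Z_1}\wedge\dots\wedge\eta_{Z_n}}{a_{Z_1}\cdots a_{Z_n}},$$
where $\bZ$ runs over the flags of faces ending at $\sigma$, and the signs are constant. This identity is rational in $a$. By i), it remains valid for the Dirichlet exponents.
\end{proof}

\section{The reduced connection}
Fix $T_0\in\Td$. Let $e_x$ be its edge in $E_x$, and let $J=E\setminus T_0$. The $z_f$, $f\in J$, determine $z$ affinely, so nothing is lost by taking $\lambda\in\C^J=W^*$ and $\langle\lambda,z\rangle=\sum_J\lambda_fz_f$. For $\Re\lambda_f>0$, put
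$$F(\lambda)=\E\big[e^{-\langle\lambda,z\rangle}\big],\qquad
F_\sigma(\lambda)=\E\Big[e^{-\langle\lambda,z\rangle}\sum_{T\in\Td,\ \sigma_T=\sigma}\frac{p_T}{\det(I-P)}\Big],\qquad
I(\lambda)=\int_\Delta e^{-\langle\lambda,z\rangle}\Phi\,u\,dz .$$
We have $F=\sum F_\sigma$. If $\gamma=\delta_{x_0}$, then $\sigma$ is a directed path, and the weight in $F_\sigma$ is the probability that the loop-erased walk equals $\sigma$ \cite{W}.

For a cycle $C$ of $\hat G$, let $\chi_C$ be a unit circulation along $C$, and $l_C=\langle\lambda,\chi_C\rangle$. Let $M=\{\lambda:\ l_C\ne0\ \forall C\}$. The operators of \cite{S06} act on $\C^\T$ by $(\Sigma_fy)_T=\sigma_T(f)y_T$ and
$$(\Omega_Cy)_T=\chi_C(e)\sum_{e'\in C}\chi_C(e')a_{e'}\,y_{T+e-e'}\quad\text{if }C\setminus T=\{e\},$$
with $(\Omega_Cy)_T=0$ otherwise. We set
$$K_f=\Sigma_f+\sum_C\frac{\chi_C(f)}{l_C}\,\Omega_C,\qquad\Omega=\sum_{f\in J}K_f\,d\lambda_f .$$
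One has $\Omega_C^2=a_C\Omega_C$, and
\begin{equation}\label{sym}
S(\Omega_Cy,y')=\sum_Y\Big(\sum_{e\in C}\chi_C(e)a_ey_{Y-e}\Big)\Big(\sum_{e\in C}\chi_C(e)a_ey'_{Y-e}\Big)\prod_{e\notin Y}a_e ,
\end{equation}
where $Y$ runs over the connected spanning subgraphs whose only cycle is $C$. So the $K_f$ are $S$-symmetric. If $C\setminus T=\{e\}$, then $z_eu_T$ is constant in the direction $\chi_C$, and
\begin{equation}\label{ibp}
\partial_{\chi_C}(\Phi z_eu_T)=\Phi\sum_{e'\in C}\chi_C(e')a_{e'}u_{T+e-e'},\qquad
z=\sigma_T+\sum_{C\setminus T=\{e\}}z_e\,\chi_C(e)\chi_C .
\end{equation}
Let $\psi=\sum a_e\log z_e-\langle\lambda,z\rangle$, and let $\psi_Z$ be the same function without the terms $e\in Z$, on the set of points with zero set $Z$. The following lemma adapts \cite{V} to our setting. It holds for arbitrary $a\in\C^{\hat E}$.

\begin{lemma}\label{spec}
Let $\lambda\in M$.

i) Each $\psi_Z$ has finitely many critical points. At a critical point $z\in X$ of $\psi$, we have $K_fu(z)=z_fu(z)$ and $S(u(z),u(z))=\pm\det\operatorname{Hess}\psi$.

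ii) The $\Sigma_f$ and $\Omega_C$ preserve $\F$, and the $K_f$ commute on $\F$. Their joint eigenvalues on $\F$, seen as points of $\HH$ and counted with multiplicity, are the limits of the critical points for generic $(a',\lambda')\to(a,\lambda)$.

iii) If such a limit has zero set $Z$, then $a_Z=0$ and it is a critical point of $\psi_Z$.
\end{lemma}
\begin{proof}
i) The critical equations are $l_C=\sum_C\chi_C(e)a_e/z_e$, for the cycles avoiding $Z$. An infinite critical set would be unbounded. Along a suitable sequence, the edges with $z_e\to\infty$ would then contain a cycle $C$, giving $l_C=0$. The two formulas follow from (\ref{ibp}) and from the Cauchy--Binet formula.

ii) For $a'>0$ and generic real $\lambda'$, the function $\psi$ has a nondegenerate maximum in each chamber on which $\lambda'$ is bounded below. This gives $\dim\F$ eigenvectors with distinct eigenvalues, hence a basis of $\F$, and there is no other critical point. These parameters are Zariski dense. The claims follow by continuity, since the $l_C$ are pairwise non-proportional.

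iii) Let $z'\to z$ be critical points. Evaluating $d\psi(z')=0$ on $z'-z$ gives $a_Z=0$ in the limit. The equations for the cycles avoiding $Z$ pass to the limit.
\end{proof}

\begin{theorem}\label{red}
For all $\alpha>0$, the operator $d+\Omega$ induces an integrable connection of rank $r$ on $M\times\LL$, and the class of $I(\lambda)$ is a flat section. The functions $F$ and $F_\sigma$ are constant linear forms of this section.
\end{theorem}
\begin{proof}
The integrals converge by Propositions~\ref{law} and~\ref{polar} ii), and $I\in\F$. Integrate (\ref{ibp}) by parts along the lines of direction $\chi_C$. There is no boundary term, since $\Phi$ vanishes on the open facets by Proposition~\ref{polar} i). We get Sabot's equation $dI=-\Omega I$. By symmetry, the $K_f$ preserve $\ker(S|_\F)$. They commute on $\F$ and $\Omega$ is closed, whence integrability. Finally $F_\sigma=C_\alpha\langle\varphi_\sigma,I\rangle$, with $\varphi_\sigma\in\LL^*$.
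\end{proof}

Consider the condition
\begin{equation}\tag{NR}
a_Z\notin\mathbb Z\setminus\{0\}\quad\text{for every dense flat }Z .
\end{equation}
It allows $a_Z=0$, and it excludes only a locally finite union of hyperplanes.

\begin{theorem}\label{irr}
Under {\rm(NR)}, the connection on $\LL$ is irreducible over $\C(\lambda)$. The partial derivatives of all orders of $F$ span a $\C(\lambda)$-vector space of dimension exactly $r$, and those of each $F_\sigma$ span the same space.
\end{theorem}
\begin{proof}
Let $\M=\C[X]\Phi$, a holonomic module over the Weyl algebra in the $z_f$. We identify functions and $n$-forms by means of $dz$. Since $\M$ is torsion free of rank one over the polynomials, it has a unique simple submodule $\N$, and $\M/\N$ is supported on the hyperplanes.

\emph{Step 1: $\Phi\LL^*\subset\N$.} By (\ref{flag}), it suffices to prove that
$$\Phi\,\eta_{Z_1}\wedge\dots\wedge\eta_{Z_j}\wedge\rho\in\N$$
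for every chain of flats, with $j\ge0$, and every polynomial $(n-j)$-form $\rho$. We prove this by induction on $n$, for all weighted affine arrangements satisfying (NR).

The claim is local. Near a point with zero set $Z$, twisting by $\prod_{e\notin Z}z_e^{-a_e}$ replaces $\M,\N$ by the modules of the central arrangement $Z$. As $\eta_{Z_i}-\eta_{Z_i\cap Z}$ is regular there, our form becomes a combination, with regular coefficients, of forms of the same type. If $Z$ has rank less than $n$, the arrangement is a product with an affine space, and induction applies. We may therefore assume that the arrangement is central of rank $n$, and that the class of the form in $\M/\N$ is supported at the origin.

By Kashiwara's equivalence, such a class is a combination of derivatives of Dirac masses. Its degrees of homogeneity, as a form, in each irreducible factor of the arrangement are thus integers $\le0$. The degrees of our form lie in $a_{Z'}+\mathbb N$, where $Z'$ is the dense flat of the factor. By (NR), the class is zero unless all the $a_{Z'}$ vanish. In that case the total degree is $n-j+\deg\rho$, where $\deg\rho$ is the degree of the coefficients. So only $j=n$ with $\rho$ constant remains. If the form is nonzero, $Z_n$ is the whole arrangement, and the form is a multiple of $d(\Phi\,\eta_{Z_1}\wedge\dots\wedge\eta_{Z_{n-1}})$. This is a sum of derivatives of forms of the type $j=n-1$, which lie in $\N$.

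\emph{Step 2: the map $\C[\partial]\otimes\A\to\M$, $\partial^\mu\otimes g\mapsto\partial^\mu(\Phi g)$, is injective.} Suppose that $\sum\partial^\mu(\Phi g_\mu)=0$ is a nontrivial relation, of order $m$. At a vertex $\sigma$, the function $u_T$ is homogeneous of degree $-n$ if $\sigma_T=\sigma$, and has order greater than $-n$ otherwise. Choose $\sigma$ so that some $g_\mu$ with $|\mu|=m$ has a nonzero part $g^0_\mu$ of degree $-n$, and take $\sigma$ as origin. Let $\Phi_0$ be the product of the factors of $\Phi$ vanishing at $\sigma$, and $\eta=d\log\Phi_0$. The lowest homogeneous term of the relation is
$$\sum_{|\mu|=m}\partial^\mu(\Phi_0g^0_\mu)=0 .$$
Let $\xi$ be a generic linear form, $\ell=1-\xi$, and $s$ a generic complex number. Multiply by $\ell^{s+m}$ and integrate by parts. We find that $\omega=\sum_{|\mu|=m}\xi^\mu g^0_\mu\,dz$, where $\xi^\mu$ is a monomial in the coefficients of $\xi$, is exact for $d+\eta+s\,d\log\ell$.

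By \cite{ESV,STV}, logarithmic forms compute twisted cohomology when no dense flat of the projective closure has a positive integer weight. This applies here, as the only new dense flats are $\{\ell=0\}$ and the hyperplane at infinity, whose weights are generic. Hence
$$\omega=(\eta+s\,d\log\ell)\wedge(\omega'+d\log\ell\wedge\omega''),$$
with $\omega',\omega''$ logarithmic forms of the central arrangement. Taking the residue shows that $s\omega'-\eta\wedge\omega''$ vanishes on $\{\ell=0\}$. Restriction to a generic hyperplane is injective on logarithmic forms of degree $n-1$. So $s\omega'=\eta\wedge\omega''$, and $\omega=\eta\wedge\omega'=0$. Since $\xi$ is generic, all the $g^0_\mu$ with $|\mu|=m$ vanish, a contradiction.

\emph{Conclusion.} Let $\lambda_f$ act on $\M$ as $\partial/\partial z_f$, and $\partial/\partial\lambda_f$ as $-z_f$. By (\ref{ibp}) and the two steps, $g\mapsto\Phi g$ embeds the dual connection $\C(\lambda)\otimes\LL^*$ in $\C(\lambda)\otimes_{\C[\lambda]}\N$. A nonzero localization of a simple module is simple, so the connection is irreducible. The morphism $g\mapsto\langle g,I\rangle$ from $\C(\lambda)\otimes\LL^*$ to functions is nonzero, hence injective, and every nonzero element generates its image.
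\end{proof}

\section{The rank}
For $A\subset U$, let $\hat G_A$ be $\hat G$ without the vertices $x_+$, $x\in A$, and let $\tau_A$ be its number of spanning trees. Let $X_A$ be the set of points of $\HH$ with zero set $B_A$. Let $b_A$ be the top Betti number of this complement of hyperplanes, with $b_A=0$ if $X_A=\emptyset$.

\begin{theorem}\label{rank}
i) If $\gamma(x)>0$ for all $x\in U$, then for all $\alpha>0$,
$$r=\sum_{T\in\T}\ \prod_{x:\ x_+\text{ \rm is a leaf of }T}\frac{d_x-1}{d_x+1}=\sum_{A\subset U}(-2)^{|A|}\tau_A .$$
Moreover, {\rm(NR)} holds as soon as no $\alpha_e$ and no $\beta_x$ is an integer.

ii) Let $\gamma$ be arbitrary, and suppose that $\hat G_A$ is connected whenever $X_A\neq\emptyset$. Then, for generic $\alpha$,
$$r=\sum_{A\subset U}(-1)^{|A|}b_A ,$$
and this is the number of critical points of $\psi$ for generic $\lambda$.
\end{theorem}
\begin{proof}
i) The joint eigenspaces $\F_\sigma$ of the $\Sigma_f$ give an orthogonal decomposition of $\F$. The flow $\sigma_T$ vanishes on an edge of $T$ only if this edge cuts off from $\delta$ a single vertex $x_+$. So a vertex $\sigma$ is given by a set $A$ and a spanning tree of $\hat G_A$ in which no $x_+$ is a leaf. The trees with $\sigma_T=\sigma$ are obtained by adding one edge of each $B_x$, $x\in A$.

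Among the $z_e$ vanishing at $\sigma$, the only linear relations are $z_x=\sum_{E_x}z_e$, $x\in A$. Hence the dense flats are single edges or stars, which proves the claim on (NR). It also follows that $(\F_\sigma,S)$ is, up to a nonzero factor, the tensor product over $x\in A$ of the forms
$$\sum_{e\in E_x}\frac{y_e^2}{\alpha_e}-\frac1{\beta_x}\Big(\sum_{e\in E_x}y_e\Big)^2\quad\text{on }\C^{E_x}.$$
By the Cauchy--Schwarz inequality, each has rank $d_x-1$. This gives the first formula. For the second, expand $\frac{d_x-1}{d_x+1}=1-\frac2{d_x+1}$.

ii) Take $\lambda$ generic. Let $\nu_A$ be the number of critical points of $\psi_{B_A}$; they are nondegenerate by Sard's theorem. Since $\alpha$ is generic, $a_Z=0$ only if $Z$ is a union of stars. By Lemma~\ref{spec}, every joint eigenvalue is one of these critical points.

Conversely, let $z^0\in X_A$ be one of them. As $\hat G_A$ is connected, the $z_e$ with $e\in E_x$, $x\in A$, can be completed into a coordinate system. For exponents $a'$ near $a$, the corresponding critical equations read
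$$a'_e/p_e+a'_x=z_x\,t_e(z),\qquad\sum_{e\in E_x}p_e=1,$$
where $t_e$ is regular at $z^0$ and contains a free coordinate of $\lambda$. They force $p_e\to\alpha_e/\beta_x$ as $z\to z^0$ and $a'\to a$. At this limit they are nondegenerate in $(p,z_x)$, because $\sum_{E_x}\alpha_et_e(z^0)\ne0$. By the implicit function theorem, exactly one critical point $z'$ tends to $z^0$. So $z^0$ is a simple eigenvalue.

Its eigenvector is $y=\lim u(z')\prod_{x\in A}(z'_x)^{d_x}$. It is supported on the trees in which each $x_+$, $x\in A$, is a leaf, and it depends on the edge $e\in B_x$ at this leaf through a factor $|a_e|$. Hence $S(y,y)$ contains the factor $\sum_{e\in B_x}a_e=0$ if $A\ne\emptyset$. If $A=\emptyset$, then $S(y,y)\ne0$ by Lemma~\ref{spec}. The eigenvectors form an orthogonal basis of $\F$, so $r=\nu_\emptyset$.

The same count for $\hat G_A$ gives $b_A=\sum_{A'\supset A}\nu_{A'}$. This also holds when $X_A=\emptyset$, since a point of $X_{A'}$ can be perturbed into $X_A$ in the above coordinates. We conclude by Möbius inversion.
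\end{proof}

Part ii) covers complete graphs, where each $x\in U$ is joined to all other vertices. For $\gamma=\delta_{x_0}$ and $|U|=2,3$, Sabot's system has rank $12$, $432$, whereas $r=6$, $156$.

The case $U=\{1,2\}$, $x_0=1$, shows that conditions on the weights are needed. The density of $(s,t)=(z_{21},z_{2\delta})$ is proportional to
$$(s+t)^m\,s^{\alpha_{21}-1}(1+s)^{-\beta_1}\,t^{\alpha_{2\delta}-1}(1-t)^{\alpha_{1\delta}-1},\qquad m=\alpha_{12}-\beta_2 .$$
Here $r=6$ for $m\ne0$. For $m=0$, $r=4$ and $F$ is a product, so Theorem~\ref{gal} below fails for some non-generic weights. For $m=1$, $F$ is a derivative of such a product and its rank is at most $4$, so Theorem~\ref{irr} fails without (NR).

Two points are left open. When (NR) fails, we only prove that the rank of $F$ is at most $r$. Outside the cases of Theorem~\ref{rank}, we know $r$ only as the rank of the matrix of Section~2.

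\section{The Galois group}
A vertex with a single outgoing edge can be merged with the head of this edge without changing $F$. By Theorem~\ref{irr}, for generic weights the reduced connection depends only on $F$. So there is no loss in assuming that $d_x\ge2$ for all $x$.

Let $k$ be the number of blocks (2-connected components) of $\hat G$ that contain a cycle. For instance, $k=1$ for complete graphs, and for boxes of $\mathbb Z^d$ with at least two sites and with the outside collapsed to $\delta$. Spanning trees factor over the blocks, so $\LL=\LL_1\otimes\dots\otimes\LL_k$, and $K_f$ acts on the factor containing $f$.

\begin{theorem}\label{gal}
For generic $\alpha$, the differential Galois group of the reduced connection over $\C(\lambda)$ is the image of $GL(\LL_1)\times\dots\times GL(\LL_k)$ in $GL(\LL)$.

In particular, if $k=1$ it is $GL_r$, and the $r$ coordinates of $I$ in $\LL$ are algebraically independent over $\C(\lambda)$. Every algebraic differential equation with rational coefficients satisfied by $F$ is then a consequence of the linear system.
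\end{theorem}

The key step is to find a place where exactly two eigenvalues are exchanged. Recall that a \emph{fold} is a critical point whose Hessian has a one-dimensional kernel $\C v$, with $\partial_v^3\psi\ne0$. When $\lambda$ moves, it splits into two critical points, whose distance is of the order of the square root of an equation of the discriminant.

\begin{lemma}\label{fold}
Let $k=1$. There is an irreducible hypersurface $D$ in the space of complex $(\alpha,\lambda)$, defined over $\Q(\gamma)$ and dominating the $\alpha$-space, with the following property. At a generic point of $D$, $\lambda\in M$ and $\psi$ has a fold. A small loop around $D$ exchanges the two joint eigenvalues issued from the fold, and fixes all the others.
\end{lemma}
\begin{proof}
For $f\in J$, let $C_f$ be the cycle in $T_0+f$, and $\chi_f$ its circulation with $\chi_f(f)=1$. Conservation at $x_+$ gives
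\begin{equation}\label{chi}
(\chi_f(x),\chi_f(e_x))\in\{(1,0),(0,-1)\}\ \text{ if }f\in E_x,\qquad \chi_f(x)=\chi_f(e_x)\ \text{ otherwise}.
\end{equation}
A forest leading from the support of $\gamma$ to all of $U$ has fewer than $|U|\le|J|$ edges. Choose $f_0\in J$ outside such a forest. When $p_{f_0}\to0$, the other $z_e$ have positive limits.

With $\theta_e=\alpha_e/z_e^2$, the Hessian of $-\psi$ is the form
$$Q(w)=\sum_{e\in E}\theta_e\,(w_e^2-p_e^2w_\ue^2),\qquad w\in W .$$
At the degenerate environment $p^0$ carried by $T_0$, it becomes $\sum_J\theta_fw_f^2+\sum_x\theta_{e_x}(w_{e_x}^2-w_x^2)$. So, for generic $v\in W$ and $p$ near $p^0$, the equation $Q(v,\cdot)=0$ determines $(\theta_f)_{f\in J}$ linearly from $(\theta_{e_x})$. We obtain an irreducible variety $R$ of triples $(z,v,\alpha)$, with rational coordinates $(p,v,(\theta_{e_x}))$. Put
$$c_e=\partial_v\log p_e=v_e/z_e-v_\ue/z_\ue .$$
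We claim that the following hold at a generic point of $R$.

\smallskip
(a) \emph{The kernel of $Q$ is $\C v$.} We work at $p^0$. Join $f,f'\in J$ if
$$Q_{ff'}=\sum_x\theta_{e_x}\big(\chi_f(e_x)\chi_{f'}(e_x)-\chi_f(x)\chi_{f'}(x)\big)$$
is not identically zero. Suppose that $C_f$ and $C_{f'}$ share the edge $x$ or $e_x$. By (\ref{chi}), $f$ and $f'$ are joined if one of them is in $E_x$; otherwise both are joined to every element of $E_x\cap J$. Since $k=1$, the resulting graph on $J$ is connected. The matrix $(v_fQ_{ff'}v_{f'})$ has zero row sums. By the matrix-tree theorem, its principal cofactors are, up to sign, the sum over spanning trees of this graph of $\prod Q_{ff'}v_fv_{f'}$. This is nonzero: when the $v_f$ have generic orders of magnitude, a single tree dominates.

\smallskip
(b) \emph{$\partial_v^3\psi\neq0$.} We have $\partial_v^3\psi=2\sum_{\hat E}a_ev_e^3/z_e^3$. As $p_{f_0}\to0$, all terms stay bounded except $\theta_{f_0}v_{f_0}^3/z_{f_0}$. At $p^0$,
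$$\theta_{f_0}v_{f_0}=\sum_x\theta_{e_x}\big(\chi_{f_0}(x)v_x-\chi_{f_0}(e_x)v_{e_x}\big),$$
and the term where $x$ is the tail of $f_0$ is nonzero by (\ref{chi}).

\smallskip
(c) \emph{No other $z'\in X$ gives the same $c$ for the same $v$.} For such a $z'$, the difference $v_e/z'_e-v_e/z_e$ has a constant value $t_x/z_x$ on each star. If $t_x=0$, then $z'=z$ on $B_x$, because $v_e\ne0$ except on bridges, where $z_e$ is constant. If $t_x\ne0$, the star has no bridge, and $t_x$ solves
$$\sum_{e\in E_x}\frac{p_e}{1+tp_e/v_e}=\frac1{1+t/v_x},$$
whose terms are the $z'_e/z_x$ and $z'_x/z_x$. Take $p_f=\varepsilon q_f$ for $f\in J$, with $q>0$ and $v$ generic, and let $\varepsilon\to0$. Cleared of denominators, the equation tends to $t(1/v_x-1/v_{e_x})=0$, where $v_x-v_{e_x}=\sum_{E_x\cap J}v_f\ne0$. So its nonzero roots tend to infinity, and $z'_x$ and $z'_{e_x}$ are $o(z_x)$. The numbers $v_fz_x/z'_f=v_f/p_f+t_x$, $f\in E_x\cap J$, move infinitely far apart. So all these $z'_f$ but one are $o(z_x)$, and so is the last by conservation.

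Let $m$ be the largest $z_x$ with $t_x\ne0$. The circulation $z-z'$ has a coordinate equivalent to $m$, while its $J$-coordinates, which determine it, are $o(m)$. This is impossible.

\smallskip
(d) \emph{$\sum_{\ue\in A}\alpha_ec_e\ne0$ for every nonempty $A\subset U$.} Since $Q(v,\cdot)=0$, we can write $a_ev_e/z_e^2=h(\text{tail})-h(\text{head})$ on $\hat E$, with $h(\delta)=0$. The sum is then
$$\sum_{e\in B_A}a_ev_e/z_e=\sum_{x\in U}h(x_-)\operatorname{div}(z\mathbf 1_{B_A})(x_-).$$
At $p^0$, $h$ drops by $\theta_{e_x}(v_{e_x}-v_x)$ from $x_-$ to the head of $e_x$. So the $h(x_-)$ are free parameters, also for $p$ near $p^0$. For $z\in\Delta$ the divergence is not identically zero, since its sum over $A$ is the flux leaving $A$.

\smallskip
Let $D$ be the closure of the image of $R$ under $(z,v,\alpha)\mapsto(\alpha,\lambda)$, with $\lambda=\sum\alpha_e\,d\log p_e(z)$. By (a) and (b), $z$ is a fold and $\dim D=\dim R-1=n+|E|-1$. Differentiating the expression of $\lambda$ and evaluating on $v$, we get
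$$\langle d\lambda,v\rangle=\sum c_e\,d\alpha_e\quad\text{on }D .$$
Since $v\ne0$, $D$ dominates the $\alpha$-space. Since $c\ne0$, it is not a hyperplane $\{l_C=0\}$. The same identity holds for any degenerate critical point in $X$ over a generic point of $D$, and any vector of its kernel. As $D$ has a single conormal direction, (c) shows that the fold is the only degenerate critical point in $X$.

It remains to treat the eigenvalues that lie outside $X$ at the generic point of $D$. By Lemma~\ref{spec} iii), their zero sets are of the form $B_A$ with $A\ne\emptyset$. Let $\C^*$ act by multiplying the $\alpha_e$, $\ue\in A$, by $\mu$. By (d), $D$ is not invariant, so it lies in no proper invariant subvariety.

A branch of eigenvalues that stays in $X_A$ consists of critical points of $\psi_{B_A}$, which does not involve these $\alpha_e$. Its branch locus is therefore contained in a proper invariant subvariety, and it is unramified along $D$.

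Next, consider the set of $(\alpha,\lambda)$ at which critical points $z^j\in X$, for Dirichlet exponents, converge to some $z^0\in X_A$. Its closure is a proper subvariety, being the image of a part of the boundary of a variety of dimension $n+|E|$. It is invariant: replacing $z^j$ by $z^0+\mu(z^j-z^0)$ while scaling the weights leaves the terms $a_e/z_e$, $e\in B_A$, unchanged, and preserves the limits of the others. So this does not happen at a generic point of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gal}]
Let $\g$ be the smallest algebraic Lie subalgebra of $\mathfrak{gl}(\LL)$ containing the $\Sigma_f$ and $\Omega_C$. We first show that $\g=\sum_i\mathfrak{gl}(\LL_i)$.

\emph{Step 0: reduction to $k=1$.} Up to bridges, each block is the graph of a model with $k=1$, $d_x\ge2$ and generic weights. To see this, give each vertex of the block the mass of $\gamma$ that hangs from it, and let $y$ be the vertex of the block nearest to $\delta$. If $y=x_-$, rename it $\delta$. If $y=x_+$, join it to $\delta$ by a bridge, carrying the total weight of the edges of $E_x$ outside the block. If the block contains another vertex $x_+$ but not the edge $x$, restore this edge as a bridge and move the mass to $x_-$. So we assume $k=1$ in Steps 1 and 2.

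\emph{Step 1: $\g$ contains an element of rank one.} Work near a generic point $(\alpha,\lambda_0)$ of $D$, with $\alpha$ fixed. Let $K$ be a generic constant linear combination of the $K_f$. The two eigenvalues $\mu_\pm$ issued from the fold occur on $\LL$, since their eigenvectors are not isotropic by Lemma~\ref{spec} i). They span a plane which depends holomorphically on $\lambda$ near $\lambda_0$.

For $\lambda$ off a countable union of hypersurfaces, every $\Q$-linear relation between the eigenvalues of $K$ holds identically. By Lemma~\ref{fold}, it is then preserved by exchanging $\mu_+$ and $\mu_-$. Now an algebraic Lie algebra contains the semisimple part of each of its elements, and every operator with the same eigenspaces whose eigenvalues satisfy the same $\Q$-linear relations \cite{Ch}. Subtracting the exchanged operator from the semisimple part of $K$, we find $N(\lambda)\in\g$, equal to $2K-\mu_+-\mu_-$ on the plane and to $0$ on the other generalized eigenspaces.

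The operator $N$ is holomorphic at $\lambda_0$. On the plane $N^2=(\mu_+-\mu_-)^2$, which vanishes to order exactly one on $D$. So $N(\lambda_0)\in\g$ is nonzero and nilpotent, of rank one.

By Theorem~\ref{irr}, $\g$ acts irreducibly. An irreducible complex linear Lie algebra containing an element of rank one is $\mathfrak{sl}$, $\mathfrak{gl}$, $\mathfrak{sp}$ or $\mathfrak{csp}=\mathfrak{sp}\oplus\C$, by Cartan's theorem \cite{GQS}.

\emph{Step 2: $\g=\mathfrak{gl}(\LL)$.} If the block has two vertices, the arrangement consists of $n+1$ hyperplanes in general position, and $\LL=\C^\T$. Then $\Sigma_f$ has rank one and nonzero trace, which leaves only $\mathfrak{gl}$. Assume now that the block is larger, and write $f=f_0$.

Let $r_C$ be the rank of $\Omega_C$ on $\LL$, so that $\tr\Omega_C=r_Ca_C$. We have $a_C\ne0$, because $d_x\ge2$ and $\alpha$ is generic. Also $r_{C_f}>0$. Indeed, for $C=C_f$, formula (\ref{sym}) gives
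$$S(\Omega_Cu(z),u(z))=(\partial_{\chi_C}\log\Phi)^2\sum_Y\prod_{e\notin Y}a_e/z_e^2 .$$
The last sum is a polynomial in $p$ and $\theta$, and at $p^0$ it contains the monomial $\prod_{f'\in J\setminus\{f\}}\theta_{f'}$ with coefficient $1$. Hence $\g\not\subset\mathfrak{sl}$.

Suppose that $\g=\mathfrak{csp}$. The spectrum of $K$ is then symmetric about $\tr K/r$. This symmetry commutes with the loop around $D$, so it exchanges $\mu_+$ and $\mu_-$. Thus, identically on $R$,
$$r\,z_f=\tr\Sigma_f+\sum_{C\ni f}r_C\,\chi_C(f)\,a_C/l_C .$$
Here $r$, $r_C$ and $\tr\Sigma_f$ are the same for all generic $\alpha$.

Put $p_f=0$, the other $p_e$ being positive and near $p^0$. Then $z_f=\alpha_f=0$. By (a), $\theta$ fills an open subset of the hypersurface $\det Q=0$, on which $\partial\det Q/\partial\theta_f$ is a nonzero multiple of $v_f^2$. So the $\alpha_e$, $e\ne f$, are free. As functions of them, the
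$$l_C=\sum_{e\ne f}\alpha_e\,\partial_{\chi_C}\log p_e$$
are pairwise non-proportional linear forms, since $p$ is a coordinate system. The poles must cancel, so $a_C$ is proportional to $l_C$ whenever $f\in C$ and $r_C\neq0$.

This excludes any cycle passing through a vertex $y_+$ other than the tail of $f$. If it uses the edges $y$ and $e\in E_y$, then $\alpha_e$ appears in $l_C$ but not in $a_C$, which is nonzero. If it uses $e,e'\in E_y$, the coefficients of $\alpha_e,\alpha_{e'}$ are equal in $a_C$ and have opposite signs in $l_C$.

So only cycles $C=\{f,e\}$ contribute, and $C_f$ is one of them. Let $\epsilon_e=\pm1$ be the orientation of $e$ relative to $f$. The identity becomes
$$\sum_e r_{\{f,e\}}\,\epsilon_ez_e=\tr\Sigma_f\quad\text{on }\{z_f=0\},$$
the sum being over the other edges of $\hat G$ with the same ends as $f$. Moving $z$ along the cycles $\{e,e'\}$ shows that the $r_{\{f,e\}}$ are equal, hence positive. Therefore $w_f+\sum\epsilon_ew_e$ vanishes on the circulations with $w_f=0$, and also on $\chi_f$, hence on $W$. These parallel edges thus form a block, contrary to our assumption.

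\emph{Step 3: from $\g$ to the Galois group.} Let $k$ be arbitrary, and let $\mathbf G$ be the Galois group. It is contained in the image of $\prod GL(\LL_i)$, since $\Omega$ takes its values in $\g$ \cite{PS}. It is reductive by Theorem~\ref{irr}. So it is the subgroup fixing all its invariant tensors \cite[Prop.~3.1]{De}, and these are the rational flat sections $w$ of the tensor powers of $\LL$ and $\LL^*$. It remains to show that $\g$ kills every such $w$.

A pole of order $m$ of $w$ lies on some $\{l_C=0\}$, and makes $m$ an eigenvalue of $\Omega_C$ on tensors. If $w$ is a polynomial of degree $m$, its top part $w_m$ is killed by the $\Sigma_f$. Contract $dw=-\Omega w$ with the Euler field, take the terms of degree $m$, and project on the joint kernel of the $\Sigma_f$. This shows that $-m$ is an eigenvalue of the compression of $\sum_C\Omega_C$ to this kernel.

Both operators are homogeneous of degree one in $\alpha$, and $q\alpha$ is conjugate to $\alpha$ over $\Q(\gamma)$ for every rational $q>0$. A nonzero integer eigenvalue would thus produce infinitely many eigenvalues. Hence $m=0$ in both cases. So $w$ is constant, and it is killed by the $\Sigma_f$ and $\Omega_C$, hence by $\g$.

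Finally, the transcendence degree of the field generated by the coordinates of $I$ is the dimension of the $\mathbf G$-orbit of $I$. For $k=1$, it is $r$.
\end{proof}

\end{document}
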